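# Extended states beyond the Aubry–André threshold and sharp mobility edges for spin-orbit coupled atoms in a quasiperiodic optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-1/2 atom with Raman-induced spin-orbit coupling in a one-dimensional quasiperiodic lattice with tunneling $J$ and disorder strength $\Delta$. Without this coupling, all states localize at $\Delta=2J$. We prove that for every irrational wavelength ratio, weak spin-orbit coupling with a suitable Raman strength keeps part of the spectrum extended beyond this value. The proof rests on an exact sum rule for the shift of the transition. For ratios near $1/2$, extended states survive up to an explicit bound that reaches $4.39J$. For Diophantine ratios, arbitrary couplings and $\Delta\neq2J$, at most countably many energies are critical, so the mobility edges are sharp.

## I. Introduction

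Disorder can stop a quantum particle through interference [1]. In one dimension, the standard example of a transition to this localized regime is the Aubry–André (AA) chain, whose states all change character at the self-dual point $\Delta=2J$ [2,3]. Cold atoms in a bichromatic lattice realize this chain [4], and Raman beams can add spin-orbit (SO) coupling to their motion [5].

Zhou, Pu and Zhang [6] combined these two ingredients. Their numerical phase diagram has an extended phase, a localized phase and a mixed phase, and the mixed phase reaches slightly past $\Delta=2J$. Malla and Raikh [7] gave numerical and semiclassical evidence that weak SO coupling promotes delocalization, and the three phases were studied again in Ref. [8]. Recently Shao *et al.* [9] obtained the same Hamiltonian as the dual of a laterally shifted ladder and observed extended states at $\Delta=2.5J$ and $3.4J$.

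To our knowledge, neither the delocalization beyond $2J$ nor the sharpness of the mobility edges has been proved. The exactly solvable spinful chains of Ref. [10] reduce to $2\times2$ transfer matrices, whereas this model has two coupled channels. Han and Schlag [11] proved coexistence of spectral types for two weakly coupled AA chains with very different potentials, while here both spin states feel the same potential. Avila's theory [12] excludes critical energies for typical scalar potentials, but not for a prescribed model.

In this work we prove both properties. Extended states occur beyond $2J$ for every irrational wavelength ratio, including the golden mean used in Refs. [6,9] (Theorem 1). Near the ratio $1/2$ the threshold can be more than doubled (Theorem 2). For Diophantine ratios the critical energies are countable away from $\Delta=2J$, however strong the couplings are (Theorem 3).

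Section II defines the model, and Sec. III derives a localization criterion from commensurate approximants. Section IV treats the phase diagram above $2J$. Section V analyzes the critical energies, Sec. VI identifies the spectral types, and Sec. VII concludes.

## II. Model and Hamiltonian

The tight-binding Hamiltonian of Ref. [6] acts on two-component spinors as

$$
(H_\theta\psi)_j=-J\big(e^{-i\alpha\sigma_y}\psi_{j+1}+e^{i\alpha\sigma_y}\psi_{j-1}\big)-\Delta\cos(\theta+j\omega)\,\psi_j+h\sigma_z\psi_j .\tag{1}
$$

Here $\omega=2\pi\beta$, $\alpha=\pi\gamma$ and $h=\Omega/2$, where $\beta$ is the wavelength ratio, $\gamma$ the SO strength and $\Omega$ the Raman coupling. We take $J,\Delta>0$. Conjugation by $\sigma_y$ reverses the sign of $\Omega$. We write

$$\lambda=\Delta/2,\qquad \mu=\ln(\lambda/J),\qquad c=\cos\alpha,\qquad s=\sin\alpha .$$

The ratio $\beta$ is *Diophantine* if $\operatorname{dist}(n\beta,\mathbb Z)\ge C|n|^{-t}$ for some $C,t>0$ and all $n\ne0$. The golden mean is Diophantine.

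The substitution $\psi_j=e^{ikj}\sum_m u_me^{im(\theta+j\omega)}$ gives the dual chain

$$
(\tilde H_ku)_m=-\lambda(u_{m+1}+u_{m-1})-2J\big[c\cos(k+m\omega)+s\sin(k+m\omega)\sigma_y\big]u_m+h\sigma_zu_m .\tag{2}
$$

For irrational $\beta$, both chains have the same phase-independent spectrum $\Sigma$. Their $4\times4$ transfer matrices have Lyapunov exponents $\pm L_1,\pm L_2$ and $\pm\tilde L_1,\pm\tilde L_2$, with $L_1\ge L_2\ge0$ and $\tilde L_1\ge\tilde L_2\ge0$.

We call $E\in\Sigma$ **localized** if $L_2>0$, **extended** if $\tilde L_2>0$, and **critical** if $L_2=\tilde L_2=0$. Section VI relates these names to spectral types. The "critical phase" of Ref. [6] is what we call the mixed phase.

Let $L^m(x)$ be the sum of the $m$ largest exponents of (1) at the complex phase $\theta-ix$. Define $\tilde L^m(y)$ likewise at the phase $k-iy$. Then $L^0=L^4=0$. We use three facts about analytic one-frequency transfer matrices [13].

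- **(F1)** At irrational $\beta$, the exponents are jointly continuous in the matrix and the frequency. This includes approach through rational frequencies, where the exponents are averaged over the phase.
- **(F2)** Let $\beta$ be irrational. If the $m$th exponent exceeds the next one and $L^m$ is locally affine in $x$, the dynamics is *$m$-dominated*: it has a continuous invariant splitting with a uniformly faster $m$-dimensional part. At any frequency, domination survives small changes of the matrix and the frequency. The splitting varies continuously, and it is holomorphic in holomorphic parameters.
- **(F3)** At irrational $\beta$, the $n$-step matrix obeys $n^{-1}\ln\|\wedge^mT_n\|\le L^m+o(1)$. This holds uniformly in the phase, and also under perturbations of the matrix and frequency that tend to zero. For an $m$-dominated matrix the left side converges uniformly to $L^m$.

The rotation $\psi_j\to e^{i\alpha j\sigma_y}\psi_j$ removes the SO coupling and turns the Raman term into $h\sigma_ze^{2i\alpha j\sigma_y}$. If $\Omega=0$ or $2\gamma\in\mathbb Z$, the result is two scalar chains. Herman's subharmonicity bound [14] then gives $L_2\ge\mu$, so every energy is localized for $\Delta>2J$. For other parameters that argument bounds only $L_1+L_2$. The question is whether $L_2$ can then vanish.

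## III. Commensurate approximation

Take $\beta=p/q$ in lowest terms. On $\mathbb C^q$, let $U=\operatorname{diag}(e^{ij\omega})$, let $V$ be the cyclic shift, and let $R$ be the reflection $j\to-j$. The Bloch Hamiltonian is

$$
H_q=-\lambda(e^{i\theta}U+e^{-i\theta}U^{-1})-J(e^{ik}Ve^{-i\alpha\sigma_y}+e^{-ik}V^{-1}e^{i\alpha\sigma_y})+h\sigma_z .
$$

Conjugation by $U$, $V$ and $R\sigma_z$ shows that $F_q=\det(E-H_q)$ has period $2\pi/q$ in $\theta$ and in $k$, and is even under $(\theta,k)\to-(\theta,k)$. Its total degree is $2q$. The terms of top degree follow from $\det(zU+z'V)=(-1)^{q-1}(z^q+z'^q)$. Hence

$$
\begin{aligned}
F_q={}&P_0+2P\cos q\theta+2Q\cos qk+2\lambda^{2q}\cos2q\theta+2J^{2q}\cos2qk\\
&+8(\lambda J)^q\cos q\alpha\,\cos q\theta\,\cos qk ,
\end{aligned}\tag{3}
$$

where $P_0,P,Q$ are polynomials in $E$.

Comparing such harmonics is the idea behind the renormalization scheme of Ref. [15]. We make the comparison exact through

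$$N_q(x,y)=q^{-1}\big\langle\ln|F_q(\theta-ix,k-iy)|\big\rangle_{\theta,k}.$$

The next lemma is a two-channel form of the duality formulas of Refs. [16,17].

**Lemma 1.** *Let $\beta$ be irrational. As $p/q\to\beta$, $N_q$ converges to*

$$
N=2\ln J+\max_{0\le m\le4}\big[L^m(x)+(2-m)y\big]=2\ln\lambda+\max_{0\le m\le4}\big[\tilde L^m(y)+(2-m)x\big].\tag{4}
$$

*The convergence is locally uniform in $x,y$ and the parameters, and $E,\alpha$ may be complex. For real $\alpha$,*

$$
N=\max\{N_0,\ a+|x|,\ b+|y|,\ 2\ln\lambda+2|x|,\ 2\ln J+2|y|\},\tag{5}
$$

*where $a=2\ln\lambda+\tilde L_1$, $b=2\ln J+L_1$ and $N_0=a+\tilde L_2=b+L_2$.*

*Proof.* Put $W=e^{iqk}$. The Floquet identity is $|F_q|=J^{2q}|W|^{-2}|\det(T_q-W)|$. Let $e^{q\ell^m}$ be the spectral radius of $\wedge^mT_q(\theta-ix)$. Jensen's formula in $W$ gives

$$N_q=2\ln J+\big\langle\max_m[\ell^m+(2-m)y]\big\rangle_\theta .$$

Fact (F1) bounds the limit from below and (F3) bounds it from above. This proves the first expression in (4). A discrete Fourier transform gives the second.

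Let $f_{mn}$ be the coefficient of $e^{iq(m\theta+nk)}$ in (3). For polynomials of bounded degree, the logarithmic mean differs from the logarithm of the largest coefficient by a bounded amount [18]. Thus

$$
N_q=\max_{m,n}\big[q^{-1}\ln|f_{mn}|+mx+ny\big]+O(1/q).\tag{6}
$$

For real $\alpha$, the mixed harmonics contribute at most $\ln(\lambda J)+|x|+|y|+o(1)$. This is the mean of the last two entries of (5), so they can be dropped. Passing to a subsequence gives (5) with some constants in place of $N_0,a,b$.

In particular $N$ is even in each variable. By (4), the exponents therefore come in opposite pairs, also at complex phases. Since $N(x,y)\ge N(x,0),N(0,y)$, we may raise the three constants to $N(0,0)$, $\min_x[N(x,0)-x]$ and $\min_y[N(0,y)-y]$ without changing the maximum. By (4), these are the stated values. ∎

Suppose that $L_2$ and $\tilde L_2$ are both positive at a real energy. Then $N_0$ is the only maximal entry of (5) at the origin. By (6), $P_0$ dominates all other coefficients at nearby energies, so the approximants have a fixed gap there. Strong convergence of the operators gives $E\notin\Sigma$.

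On the spectrum we therefore have

$$
L_2=\max(G,0),\qquad \tilde L_2=\max(-G,0),\qquad G:=a-b=2\mu+\tilde L_1-L_1 .\tag{7}
$$

An energy in $\Sigma$ is localized, extended or critical according as $G>0$, $G<0$ or $G=0$.

If $\operatorname{Im}E>0$, then $F_q$ has no zeros for small $x,y$, uniformly in $q$. The even function $N$ is then constant near the origin, so $L_2,\tilde L_2>0$. Also $N_0$, being a limit of harmonic functions, is harmonic in the upper half-plane $\mathbb C_+$.

**Lemma 2.** *Let $\beta$ be irrational, and suppose $L_1>L_2$ at a parameter point with real $\alpha$. In a neighborhood, which includes complex $E$ and $\alpha$, $q^{-1}\ln|Q|\to b$ uniformly. Hence $L_1$ is harmonic in $E$ there. At the given point, $L^1(x)$ is constant for small $x$ and the dynamics is 1-dominated. If $\tilde L_1>\tilde L_2$, the same holds for $P$, $a$ and the dual chain.*

*Proof.* For $L_2<y<L_1$, the entry $b+y$ is the only maximum in (5) at $(0,y)$. So $N=b+y$ on a ball around this point.

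For nearby parameters and large $q$, the maximum in (6) is uniformly close to this affine function on the ball. Its slopes are integers, so the term $(m,n)=(0,1)$ is maximal at the center. This proves the convergence. The remaining claims follow from (4) and (F2). ∎

## IV. Phase diagram analysis

### A. Weak SO coupling at any irrational ratio

**Theorem 1.** *For every irrational $\beta$ and every $M>0$, there are $\Omega>0$ and $\gamma_0>0$ such that extended energies exist whenever*

$$0<|\gamma|<\gamma_0,\qquad 2J\le\Delta\le2J(1+M\gamma^2).$$

The coefficient $M$ can thus be made arbitrarily large by tuning the Raman coupling. To prove the theorem, we compute an average of the shift of the transition over the spectrum.

*Expansion of $G$.* Set $J=1$, and let $\Sigma_A$ be the spectrum of the critical AA chain, $\lambda=1$. It is symmetric and has zero Lebesgue measure [19]. The AA exponent vanishes on $\Sigma_A$ and is positive elsewhere [20].

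Write $E_0=E-h$ and $E'=E+h$. Fix a real $E'\notin\Sigma_A$ and take $E_0\in\Sigma_A$. At $\alpha=0$, $\lambda=1$ we have $L_1=\tilde L_1>0$ and $L_2=\tilde L_2=0$, so both parts of Lemma 2 apply.

At $\alpha=0$ the determinant (3) is a product of two scalar Chambers determinants, which gives $P/Q=\lambda^q$. The functions $q^{-1}\ln(P/Q)$ are holomorphic and even in $\alpha$ on a fixed disc, and their real parts converge uniformly. Their Taylor coefficients therefore converge, and

$$
G=\mu+\alpha^2\kappa(E_0,E')+O(\alpha^4).\tag{8}
$$

The coefficient $\kappa$ is continuous in $E_0,E'$ and $\lambda$. We now set $\lambda=1$. Then $\kappa$ is the limit of the corresponding coefficients $\kappa_q$, uniformly for $E_0$ near $\Sigma_A$. Our task is to make $\kappa$ negative.

*The commensurate coefficient.* Use approximants with odd $q\ge3$. Put

$$
K=e^{ik}V+e^{-ik}V^{-1},\quad v=-i(e^{ik}V-e^{-ik}V^{-1}),\quad A=-e^{i\theta}U-e^{-i\theta}U^{-1}-K .
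$$

Chambers' relation reads

$$\det(E-A)=D(E)+2\cos q\theta+2\cos qk .$$

Let $A_1$ and $A_2=-A_1$ be the values of $A$ at $(\theta,k)=(0,\pi)$ and $(\pi,0)$. Both have characteristic polynomial $D$, so $D$ is odd. Its zeros $E_j$ are simple, because $D(E)=t$ has only real roots for $|t|\le4$.

For an operator $X(\theta,k)$, let $[X]_j$ be its expectation in the eigenvector of $A_1$ at $E_j$, minus its expectation in the eigenvector of $A_2$ at $E_j$. In each term $X$ is evaluated at the corresponding point.

Since $H_q=A+(1-c)K-s\,v\sigma_y+h\sigma_z$, eliminating the spin-down component gives

$$
F_q=\det[E'-A-(1-c)K]\ \det[E_0-A-\alpha^2Y+O(\alpha^4)],\qquad Y=\tfrac12K+v(E'-A)^{-1}v .
$$

By (3), $F_q(0,\pi)-F_q(\pi,0)=4(P-Q)$. At $\alpha=0$ we have $P=Q=D(E_0)+D(E')$. First-order perturbation theory at $E_0=E_j$ therefore yields

$$
\kappa_q(E_j,E')=-\frac{D'(E_j)}{4q}\,[Y]_j .\tag{9}
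$$

We next show that

$$
D'(E_j)[K]_j=-4q,\qquad D'(E_j)[v^2]_j=-4qE_j .\tag{10}
$$

An eigenvector expectation of $X$, multiplied by $D'(E_j)$, equals $\operatorname{tr}[X\operatorname{adj}(E_j-A)]$, where adj is the adjugate. For $X=K$ or $v^2$, this trace has the symmetries of $F_q$. Its degree is below $q$ in $\theta$ and below $2q$ in $k$. It therefore equals a constant plus $2C_X\cos qk$.

To find $C_X$, let $z=e^{ik}\to\infty$. Then $\det(E-A)=z^q+O(1)$ and

$$
(E-A)^{-1}=z^{-1}V^{-1}-z^{-2}V^{-1}(E+e^{i\theta}U+e^{-i\theta}U^{-1})V^{-1}+O(z^{-3}).
$$

This gives $C_K=q$ and $C_{v^2}=qE$, which proves (10).

*Parity.* The reflection $R$ commutes with $A_1$ and $A_2$. We claim that both eigenvectors at $E_j$ have parity $\epsilon_j=\operatorname{sgn}D'(E_j)$. This kind of alternation underlies the bandwidth formulas of Refs. [21,22].

The Fourier transform commutes with $R$ and maps $A_1$ to $A_2=-A_1$. So the two parities at $E_j$ agree with each other and with the parity at $-E_j$.

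If $D>0$ between two consecutive zeros, these zeros are the edges of a gap of the periodic chain with $\theta=0$. The closure of that gap contains exactly one Dirichlet eigenvalue [23]. By reflection symmetry, the Dirichlet eigenfunctions are precisely the odd periodic or antiperiodic solutions. Hence exactly one of the two edges is odd.

The case $D<0$ follows from $E\to-E$. Thus the parities alternate, and $\operatorname{tr}R=1$ fixes the overall sign as claimed.

*The sum rule.* Define the positive weights $w_j=q/|D'(E_j)|$. For any $X$,

$$\sum_j\epsilon_j[X]_j=\operatorname{tr}RX(0,\pi)-\operatorname{tr}RX(\pi,0).$$

By (10), $w_j=-\epsilon_j[K]_j/4$. Put $B=U+U^{-1}$ and $C=V+V^{-1}$, so that $A_1=C-B$. Using $\operatorname{tr}RV^n=1$, we find

$$
\sum_jw_j=\tfrac12\operatorname{tr}RC=1,\qquad \sum_jw_jE_j^2=\tfrac12\operatorname{tr}RC(C-B)^2=2-2\cos\omega .\tag{11}
$$

The second formula follows from $\operatorname{tr}RC^3=8$ and $\operatorname{tr}RC^2B=\operatorname{tr}RCB^2=4+4\cos\omega$. The first is the Last–Wilkinson sum rule [24].

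At both points $v$ anticommutes with $R$, so

$$\operatorname{tr}Rv(E'-A)^{-1}v=-\operatorname{tr}Rv^2(E'-A)^{-1}.$$

Multiplying (9) by $w_j$, summing, and using (10), we obtain

$$
\sum_jw_j\kappa_q(E_j,E')=\frac12-\sum_j\frac{w_jE_j}{E'-E_j}.
$$

The spectra of the approximants converge to $\Sigma_A$ in the Hausdorff metric [21]. Along a subsequence, $\sum_jw_j\delta_{E_j}$ therefore converges to a symmetric probability measure $\nu$ on $\Sigma_A$. Its second moment is $4\sin^2\pi\beta>0$. For every real $E'\notin\Sigma_A$ we arrive at

$$
\boxed{\ \int\kappa(t,E')\,d\nu(t)=\frac12-\int\frac{t^2}{E'^2-t^2}\,d\nu(t).\ }\tag{12}
$$

The term $1/2$ comes from the reduction of the tunneling from $J$ to $J\cos\alpha$, which favors localization. The other term comes from virtual transitions to the second spin band.

*Proof of Theorem 1.* Let $\Phi(\zeta)=\int t^2(\zeta-t^2)^{-1}d\nu(t)$. We claim that $\Phi$ is unbounded above on the real axis outside the null set $\{t^2:t\in\Sigma_A\}$. This is a weak form of Boole's classical identity.

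Suppose instead that $\Phi<M_1$ there. In $\mathbb C_+$, the function $\arg(M_1-\Phi)$ is harmonic and takes values in $(0,\pi)$. Its boundary values would vanish almost everywhere, which is impossible for a positive bounded harmonic function.

We can therefore choose $\zeta$ with $\Phi(\zeta)>M+1$. Necessarily $\zeta>0$, and we set $E'=\sqrt\zeta$. By (12), some $E_0\in\Sigma_A$ has $\kappa(E_0,E')<-M$. Take $\Omega=E'-E_0\ne0$, whose sign is immaterial.

The energy $E^*=(E_0+E')/2$ lies in the spectrum at $\alpha=0$, $\lambda=1$. For $0\le\mu\le M\alpha^2$ the operator changes by $O(\alpha)$ in norm, so $\Sigma$ contains a point within $O(\alpha)$ of $E^*$. At that point (8) gives

$$G\le\alpha^2[M+\kappa(E_0,E')]+o(\alpha^2)<0 .$$

The point is extended by (7). Since $\ln(1+M\gamma^2)\le M\alpha^2$, the theorem follows. ∎

For the golden mean the effect is visible without approaching a resonance. Here $\Sigma_A\subset[-2\sqrt2,2\sqrt2]$ [25], and the second moment of $\nu$ is $m_2>3.47$. At $E'=3$, Jensen's inequality bounds the right side of (12) by $\frac12-m_2/(9-m_2)<-\frac18$.

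### B. Finite SO coupling near the ratio 1/2

Shao *et al.* [9] used a two-site unit cell to interpret their numerical results. The same cell gives a rigorous statement at finite $\gamma$.

**Theorem 2.** *Let $2\gamma\notin\mathbb Z$, and suppose that*

$$
\Delta<\Delta_*(\gamma):=4J\sqrt{s^2+|cs|}.\tag{13}
$$

*Put $r_0=2J|c|$, $r_1=\sqrt{\Delta^2+r_0^2}$ and $\Omega=r_0+r_1$. Then extended energies exist for every irrational $\beta$ sufficiently close to $1/2$.*

The bound exceeds $2J$ whenever $\gamma$ is at least $0.07$ from an integer. It is about $4.25J$ at the value $\gamma=0.7$ of Ref. [6]. Its maximum, at $\gamma=3/8$, is $\sqrt{8+8\sqrt2}\,J\approx4.39J$. By Sec. II, the condition $2\gamma\notin\mathbb Z$ cannot be removed.

*Proof.* Condition (13) is equivalent to $r_1-r_0<4J|s|$. Since $r_0>0$, we can choose $E$ with

$$(r_1-r_0)/2<E<\min(2J|s|,\ h+r_0).$$

At $\beta=1/2$, put $X=\Delta\cos\theta$. The eigenvalues of $H_2$ are

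$$
\pm h\pm\sqrt{X^2+r_0^2}\quad(k=0),\qquad \pm\sqrt{(X\pm h)^2+4J^2s^2}\quad(k=\pi/2).
$$

Our choice of $E$ thus gives $F_2(\theta,0)<0<F_2(\theta,\pi/2)$ for every real $\theta$.

As a real quadratic polynomial in $\cos2k$, $F_2$ has one root in $(-1,1)$ and one real root outside $[-1,1]$. So for every $\theta$, the two-step transfer matrix has two eigenvalues of modulus one and a reciprocal pair off the unit circle. At $\beta=1/2$, therefore, $E$ is in the spectrum, $L_2=0$, and the dynamics is 1-dominated.

For $k$ near $0$, $F_2$ has no real zero in $\theta$. The phase-averaged exponent $\tilde L_2$ is consequently positive. Jensen's formula gives $a+\tilde L_2=b+L_2$ at rational frequencies as well, so $a<b$ at $\beta=1/2$.

Now vary $\beta$ and $E$. The top exponent $L_1$ is continuous because of domination. The top exponent $\tilde L_1$ is upper semicontinuous, being an infimum of continuous finite-length averages. Hence $a<b$ persists in a neighborhood.

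Finally, $H_\theta$ is strongly continuous in $\beta$, so $\Sigma$ has points near $E$ when $\beta$ is near $1/2$. These points are extended by (7). ∎

## V. Analysis of critical energies

Equation (7) alone does not exclude a whole band of critical states, since $G$ might vanish on it. We now exclude this possibility.

**Theorem 3.** *Let $\beta$ be Diophantine and $\Delta\ne2J$. For all $\gamma$ and $\Omega$, the critical energies form a closed, at most countable set with at most finitely many accumulation points.*

Put $S=L_1+L_2$, $d=L_1-L_2$ and $\tilde d=\tilde L_1-\tilde L_2$. On $\mathbb C_+$, $S$ is harmonic. The functions $d$ and $\tilde d$ are continuous, and by Lemma 2 they are harmonic wherever they are positive.

As $|E|\to\infty$, we have $L_1\le\ln(|E|/J)+o(1)$ and $S=2\ln(|E|/J)+o(1)$. The dual chain obeys the analogous estimates, so

$$
d,\ \tilde d\to0\qquad(|E|\to\infty).\tag{14}
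$$

The main step is to continue the exponents analytically through their crossings.

**Lemma 3.** *Let $\beta$ be Diophantine, and let $f\not\equiv0$ be harmonic on a connected open set $\mathcal D\subset\mathbb C_+$. If $d=|f|$ on a nonempty open subset, then $d=|f|$ on $\mathcal D$. The same holds for $\tilde d$.*

*Proof.* Since $d$ is harmonic where it is positive, the identity spreads through any component of $\{f\ne0\}$ in which it holds on an open set. The zero set of $f$ consists of analytic arcs that meet at isolated points. It therefore suffices to cross one arc at a regular point $E_*$.

Take a small disc $\mathcal B$ around $E_*$. Changing the sign of $f$ if necessary, assume that $d=f$ on the simply connected half $\mathcal B_+=\mathcal B\cap\{f>0\}$. Put $y=(S+f)/2$. This function is harmonic and positive on $\mathcal B$, and it equals $L_1$ on $\mathcal B_+$.

*Step 1: a Bloch solution.* On $\mathcal B_+$ the dynamics is 1-dominated. Locally in $E$, the fast line has a nonvanishing section $\xi(\theta)$, holomorphic in $\theta$ and $E$, with

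$$T(\theta)\xi(\theta)=\rho(\theta)\xi(\theta+\omega).$$

The winding number of $\rho$ is zero, because $L^1(x)$ is constant for small $x$. The mean $ik=\langle\ln\rho\rangle$ is locally holomorphic in $E$, and $k$ is defined modulo $\omega\mathbb Z+2\pi\mathbb Z$. We choose a branch $k(E)$ on $\mathcal B_+$. Since $\operatorname{Im}k=-y$, it extends holomorphically to $\mathcal B$.

By the Diophantine condition, $\ln\rho-ik=g(\theta+\omega)-g(\theta)$ has an analytic solution $g$. The section $e^{-g}\xi$ has the constant multiplier $e^{ik}$. Its Fourier coefficients give a nonzero bounded solution of $\tilde H_{k(E)}u=Eu$ for every $E\in\mathcal B_+$.

*Step 2: reduced growth.* Let $T_-$ and $T_+$ be the dual transfer matrices over $[-n,0)$ and $[0,n)$ at the phase $k(E)$. The functions

$$\phi_n(E)=\frac1{2n}\ln\|\wedge^2(T_+T_-)\|$$

are subharmonic and uniformly bounded on $\mathcal B$.

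Let $\Lambda(E)=\tilde L^2(y(E))=N(0,y(E))-2\ln\lambda$, which is continuous. By (4), the second dual exponent at the complex phase is the half-width of the flat part of $x\mapsto N(x,y)$. By (5) it is at least $\tilde L_2(E)$, and hence at least some $\delta>0$ on $\mathcal B$. Thus

$$\tilde L^1(y)=\tilde L^3(y)\le\Lambda-\delta .$$

For $E\in\mathcal B_+$, let $\chi$ be the normalized initial vector of $u$ at site $0$. Both $T_+\chi$ and $T_-^{-1}\chi$ are bounded in $n$. For a unit bivector $\Xi$, write $\wedge^2T_-\Xi=\chi\wedge\eta+\Xi'$, with $\eta\perp\chi$ and $\Xi'\in\wedge^2\chi^\perp$. Then

$$\|\Xi'\|=\|\chi\wedge(\wedge^2T_-\Xi)\|\le C\|\wedge^3T_-\|.$$

It follows that

$$
\|\wedge^2(T_+T_-)\|\le C\big(\|T_+\|\,\|\wedge^2T_-\|+\|\wedge^2T_+\|\,\|\wedge^3T_-\|\big).
$$

By (F3), $\limsup\phi_n\le\Lambda-\delta/2$ on $\mathcal B_+$.

*Step 3: crossing the arc.* The upper semicontinuous regularization $\phi$ of $\limsup\phi_n$ is subharmonic. A connected open set in the plane is non-thin at each of its boundary points, so $\phi(E_*)$ is the upper limit of $\phi$ from within $\mathcal B_+$ [26]. Thus $\phi(E_*)\le\Lambda(E_*)-\delta/2$, and $\phi<\Lambda$ in a full neighborhood of $E_*$.

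Suppose that $y(E)\notin\{L_1,L_2\}$ at a point of this neighborhood. By (4), $\tilde L^2$ is affine near $y(E)$. The dual dynamics is then 2-dominated by (F2), and $\phi_n(E)\to\Lambda(E)$ by (F3). This contradicts $\phi<\Lambda$.

Hence $y\in\{L_1,L_2\}$ near $E_*$, which means $d=|f|$. Exchanging the two chains proves the statement for $\tilde d$. ∎

*Proof of Theorem 3.* All tools used below are symmetric in the two chains, so we may assume $\mu>0$. We first exclude two identities.

(i) *The identity $L_1=2\mu$ cannot hold on an open subset of $\mathbb C_+$.* Otherwise $d=4\mu-S$ there. Lemma 3 would give $d=|4\mu-S|$ on all of $\mathbb C_+$, contradicting (14).

(ii) *The identity $d-\tilde d=2\mu$, with $\tilde d>0$, cannot hold on an open subset of $\mathbb C_+$.* Let $\mathcal O$ be the set of points that have a connected neighborhood on which

$$d=|f|,\qquad\tilde d=|f-2\mu|$$

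for a harmonic $f$ that is not identically $0$ or $2\mu$. This set is open, and it is nonempty if (ii) fails.

On the closure of $\mathcal O$ we have $d+\tilde d\ge2\mu$. So at any point of that closure in $\mathbb C_+$, one of $d,\tilde d$ is positive and harmonic on a disc.

If it is $\tilde d$, the formula $f=2\mu\pm\tilde d$ extends $f$ from a piece of $\mathcal O$ to the disc, and Lemma 3 gives $d=|f|$ there. If it is $d$, use $f=\pm d$ and apply Lemma 3 to $\tilde d$ and $f-2\mu$. Thus $\mathcal O$ is also closed, and $\mathcal O=\mathbb C_+$. This contradicts (14).

The critical set is compact by (F1). At a critical energy $E_c$ we have $L_1=2\mu+\tilde L_1>0=L_2$, so $L_1$ is harmonic on a disc around $E_c$. The exponents are even in $\operatorname{Im}E$. An even harmonic function whose real zeros accumulate inside its disc vanishes identically.

If $\tilde L_1(E_c)>0$, the function $L_1-\tilde L_1-2\mu$ is harmonic near $E_c$ and vanishes at all nearby critical energies. Its identical vanishing would give $d-\tilde d=2\mu$, which (ii) excludes. So $E_c$ is an isolated critical energy.

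The remaining critical energies have $\tilde L_1=0$ and $L_1=2\mu$. By (i) they form a discrete compact set, which is finite. Only these points can be accumulation points. ∎

## VI. Spectral types and coexistence

We finally show that the extended energies above $2J$ carry Bloch waves and absolutely continuous spectrum.

**Theorem 4.** *Let $\beta$ be Diophantine and $\Delta>2J$. For almost every $\theta$:*

1. *The spectrum is purely absolutely continuous on the extended energies.*
2. *It is pure point, with exponentially decaying eigenfunctions, on the localized energies with $\tilde L_1>0$.*
3. *The critical energies carry no spectral weight.*

*Proof.* We use Theorem 1.4 of Han and Schlag [11]. It concerns analytic two-channel chains with constant invertible hopping $\mathsf B$, on-site matrix $\mathsf V$ and Diophantine frequency. It assumes an orthogonal matrix $O$ with $O\mathsf V(\theta)O^{-1}=\mathsf V(-\theta)^T$ and $O\mathsf BO^{-1}=\mathsf B^T$, and finite-volume determinants of half the phase period. For almost every phase, it gives exponential localization at the energies where both exponents are positive and the slope of $L^2(x)$ at $0^+$ is at most three.

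Replacing $\mathsf V(\theta)$ by $\mathsf V(2\theta)$ and halving the frequency supplies the periodicity and doubles the slope. The theorem therefore applies whenever the original slope is one. The symmetry holds with $O=\sigma_z$ for (1) and $O=1$ for (2).

By (4) and (5), the slope for (1) is one at a localized energy with $\tilde L_1>0$. This proves the second statement. The third follows from Theorem 3, because the density of states has no atoms.

At an extended energy, $L_1\ge2\mu>0=L_2$, so the dual slope is one. For almost every $k$, $\tilde H_k$ thus has a complete set of exponentially decaying eigenvectors $u_r$ on the extended set, with eigenvalues $E_r(k)$. We label them measurably in $k$. Each gives a Bloch wave

$$\psi_j=e^{ikj}\hat u_r(\theta+j\omega),\qquad \hat u_r(\theta)=\sum_mu_r(m)e^{im\theta}.$$

Equation (1) is real. For $2k\notin\omega\mathbb Z+2\pi\mathbb Z$, the waves $\psi$ and $\bar\psi$ are independent bounded solutions. For almost every $\theta$ they span the two-dimensional Oseledets space of exponent zero, on which the Wronskian is nondegenerate. So $E_r(k)$ is simple, and $\psi$ carries a nonzero current. Averaged over $j$, this conserved current equals $\langle u_r,\partial_k\tilde H_k\,u_r\rangle$.

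By Lusin's theorem, almost every $k$ in the domain of $(E_r,u_r)$ lies in one of countably many compact sets on which this pair is continuous. On such a set,

$$
[E_r(k)-E_r(k')]\langle u_r(k'),u_r(k)\rangle=\langle u_r(k'),(\tilde H_k-\tilde H_{k'})u_r(k)\rangle .
$$

Since the current is nonzero, $E_r$ is locally bi-Lipschitz there. Preimages of null sets under $E_r$ are therefore null.

We finish with the duality argument of Ref. [27]. Let $m_\theta$ be the spin-summed spectral measure at site $0$, restricted to the extended set. The $n$th Fourier coefficient of $\int f\,dm_\theta$ in $\theta$ is

$$\int\frac{dk}{2\pi}\sum_rf(E_r)\,u_r(0)^\dagger u_r(n).$$

Insert $1=\sum_l|u_r(l)|^2$ and shift $k$ by $l\omega$ in the $l$th term. The sums converge absolutely, and for almost every $\theta$ we obtain

$$
m_\theta=\int\frac{dk}{2\pi}\sum_r|u_r(0)|^2\,|\hat u_r(\theta)|^2\,\delta_{E_r(k)} .
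$$

This measure is absolutely continuous. The other sites follow by translation. ∎

**Corollary.** *Let $\beta$ be Diophantine. If extended energies exist at some $\Delta>2J$, then extended and localized energies coexist for a nonempty open set of $\Delta>2J$. For $\Omega$ as in Theorem 1 and small $\gamma\ne0$, absolutely continuous and pure point spectrum coexist on such a set, for almost every $\theta$.*

*Proof.* The spectrum and the exponents are continuous in $\Delta$. So the values of $\Delta$ that admit extended energies form an open set, as do those that admit localized energies. The first set is bounded, because on $\Sigma$ we have $L_1\le\ln\Delta+O(1)$ for large $\Delta$, while $L_1+L_2\ge2\mu$.

At its supremum $\Delta_+>2J$ there are no extended energies. The spectrum has no isolated points, so Theorem 3 shows that it contains a localized energy. The two open sets therefore overlap near $\Delta_+$.

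For the last claim, take a small interval around $E^*$ whose endpoints lie outside the unperturbed spectrum, and on which (8) and $\tilde L_1>0$ hold. For small $\gamma$ it contains extended energies at $\Delta=2J(1+M\gamma^2)$. It contains none at $\mu=M'\gamma^2$ if the constant $M'$ is large enough. Apply the preceding argument to this interval and this range of $\Delta$, and then use Theorem 4. ∎

## VII. Conclusion

We have proved that Raman SO coupling can delocalize atoms at disorder strengths where the AA chain is completely localized. The effect exists for every irrational wavelength ratio, and near the ratio $1/2$ it can more than double the threshold. For Diophantine ratios, the extended states above $2J$ are Bloch waves with absolutely continuous spectrum. Away from $\Delta=2J$, the mixed phase found in Ref. [6] then contains no band of critical states, whatever the couplings are.

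Several questions remain open. Theorem 1 requires small $\gamma$, and Theorem 2 does not specify how close $\beta$ must be to $1/2$. Delocalization at the particular pair $\gamma=0.7$, $\beta=(\sqrt5-1)/2$ therefore still rests on numerics, although Theorems 3 and 4 apply to it. We do not claim that (13) is optimal. We have also not determined the critical set at $\Delta=2J$, or proved point spectrum at localized energies with $\tilde L_1=0$.
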